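\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The maximal genus of a curve with stable normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest genus of a smooth curve of degree $d$ in $\PP^n$ with
stable, or semistable, normal bundle is $\frac{n-1}{2}d^{n/(n-1)}+O(d)$. The
upper bound comes from the slopes of the normal derivatives of polynomials, and
the lower bound from smoothing a union of lines.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

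\subsection{Normal bundles of curves}

Our aim is to find how large the genus of a projective curve can be before its
normal bundle is forced to be unstable. We work over $\mathbb{C}$. If
$C\subseteq\PP^n$, $n\geq3$, is a smooth connected curve of degree $d$ and genus
$g$, its normal bundle has rank $n-1$ and
\begin{equation}\label{degN}
\deg N_C=(n+1)d+2g-2 .
\end{equation}

\begin{definition}
We write $G^{ss}(d,n)$, respectively $G^{s}(d,n)$, for the largest genus of such
a curve with $N_C$ semistable, respectively stable.
\end{definition}

For space curves, the problem of deciding which pairs $(d,g)$ occur goes back at
least to Ellingsrud and Hirschowitz \cite{EH}, whose examples have genus of
order $d^{3/2}$. In that case Halphen's bound, proved by Gruson and Peskine
\cite{GP}, gives $G^{ss}(d,3)\leq d^{3/2}+O(d)$. Recent work concerns curves of
general moduli, whose genus is at most linear in the degree (see \cite{CLV1},
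\cite{CLV2}, \cite{Ra}). For $n\geq4$ the theorems of Halphen type, such as
\cite{CCD}, require $d$ to be very large compared with the degrees of the
varieties containing the curve. As far as we know, even the order of growth of
$G^{ss}(d,n)$ was not known.

\subsection{Normal slopes}

The upper bound holds in every dimension. Let $Y\subseteq\PP^n$ be smooth and
connected, of dimension $e\geq1$, codimension $c\geq1$ and degree $d$, with
hyperplane class $H$. We normalize the slope of a torsion-free sheaf on $Y$ as
\begin{equation*}
s(E)=\frac{c_1(E)\cdot H^{e-1}}{d\cdot\operatorname{rk}E},
\end{equation*}
so that $s(\OO_Y(k))=k$. Stability always means slope stability.

\begin{definition}
The \textit{normal slopes} $a_1\geq\ldots\geq a_c$ of $Y$ are the slopes of the
Harder--Narasimhan quotients of $N_Y$, each repeated according to its rank.
\end{definition}

Since $N_Y(-1)$ is globally generated, $a_c\geq1$. The normal slopes of a
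complete intersection are the degrees of its equations.

\subsection{The theorem}

\begin{theorem}\label{main}
i) The normal slopes of a smooth connected $Y\subseteq\PP^n$ of degree $d$
satisfy
\begin{equation*}
a_1\cdots a_c\leq d .
\end{equation*}

ii) If $C\subseteq\PP^n$ is a smooth connected curve of degree $d$ and genus $g$
with semistable normal bundle, then
\begin{equation*}
2g-2\leq(n-1)\,d^{\frac{n}{n-1}}-(n+1)\,d .
\end{equation*}
Equality holds for smooth complete intersections of $n-1$ hypersurfaces of the
same degree.

iii) For each $n\geq3$ and every sufficiently large $d$, there is a smooth
connected curve $C\subseteq\PP^n$ of degree $d$, with stable normal bundle, whose
genus satisfies
\begin{equation*}
2g-2\geq(n-1)\,d^{\frac{n}{n-1}}-2n^2d .
\end{equation*}
\end{theorem}

Thus, for fixed $n$, both $G^{s}(d,n)$ and $G^{ss}(d,n)$ are
\begin{equation*}
\frac{n-1}{2}\,d^{\frac{n}{n-1}}+O(d),
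\end{equation*}
and $G^{ss}(d,n)$ is determined exactly when $d$ is an $(n-1)$-st power. We do
not find the exact value for other $d$, nor do we show that complete
intersections are the only curves giving equality in ii).

Parts i) and ii) need only \S\S\ref{sections}--\ref{derivatives}, and part iii)
needs only \S\S\ref{ideals}--\ref{stability}. The two arguments are assembled in
\S\ref{end}, which can be read first as an outline.

Counting sections along a subvariety with ample normal bundle is a method of
Hartshorne \cite{H2}; see also \cite{Bo}, and \cite{BC} for degree bounds on
surfaces. Slopes of differential operators at a general point are used to bound
the degrees of Fano varieties in \cite{RC} and, sharply, in \cite{LZ}. Our
examples use Hartshorne's lifting of monomial ideals to unions of linear spaces
\cite{H1}, and linkage \cite{PS}. Testing stability on a nodal curve, with a loss
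of degree at the nodes, is a technique used systematically in \cite{CLV1}. In our
case the limit bundle is a direct sum of line bundles. The dual graph is so highly
connected that it forces any destabilizing subbundle to come from a constant
subspace.

\section{Sections of semistable sheaves}\label{sections}

Let $Y$ be as in \S\ref{intro}. In characteristic zero, duals and reflexive tensor
products of semistable sheaves are semistable (\cite{HL}, Theorem 3.1.4). So are
reflexive symmetric powers, which are direct summands of tensor powers.

\begin{lemma}\label{hzero}
Let $E$ be a semistable torsion-free sheaf on $Y$ of rank $\rho$ and slope $s$.
If $s<0$ then $H^0(E)=0$. If $s\geq0$ then
\begin{equation*}
h^0(E)\leq\frac{\rho d}{e!}\,(s+\log\rho+e)^e .
\end{equation*}
\end{lemma}

\begin{proof}
The first assertion follows from the definition of semistability. If $e=1$, choose
an effective divisor $D$ of degree $\lfloor ds\rfloor+1$. Then $E(-D)$ has no
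sections, so
\begin{equation*}
h^0(E)\leq\rho\deg D\leq\rho d(s+1).
\end{equation*}
For $e>1$ we use Langer's form of the Le Potier--Simpson estimate (\cite{La},
Theorem 3.3), which says that
\begin{equation*}
h^0(E)\leq\rho d\binom{s+f(\rho)+e}{e},\qquad
f(\rho)=\sum_{i=2}^{\rho}\frac1i\leq\log\rho .\qedhere
\end{equation*}
\end{proof}

Only the case $e=1$ is needed for the statements about curves.

\section{Normal derivatives}\label{derivatives}

Suppose that a form of degree $k$ vanishes to order exactly $m$ along $Y$.
Applying differential operators of order $m$ to it gives a nonzero map
$S^mN_Y\to\OO_Y(k)$, so $ma_c\leq k$. The next lemma refines this by counting the
possible maps. For $\alpha\in\NN^c$, where $0\in\NN$, put
$\langle a,\alpha\rangle=\sum a_i\alpha_i$.

\begin{lemma}\label{count}
For every $k\geq1$,
\begin{equation*}
\binom{n+k}{n}\leq\frac{d}{e!}\sum_{\langle a,\alpha\rangle\leq k}
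\bigl(k-\langle a,\alpha\rangle+c\log(k+1)+e\bigr)^e .
\end{equation*}
\end{lemma}

\begin{proof}
Filter $H^0(\OO_{\PP^n}(k))$ by the order of vanishing along $Y$. A nonzero form
has finite order, and $\II_Y^m/\II_Y^{m+1}=S^mN_Y^*$. Hence
\begin{equation}\label{filter}
\binom{n+k}{n}\leq\sum_{m\geq0}h^0\bigl((S^mN_Y^*)(k)\bigr).
\end{equation}

Let $Q_1,\ldots,Q_l$ be the Harder--Narasimhan quotients of $N_Y$. They are
locally free on an open set $Y'$ whose complement has codimension at least two. On
$Y'$ the bundle $(S^mN_Y^*)(k)$ has a filtration with quotients
\begin{equation}\label{piece}
S^{m_1}Q_1^*\otimes\cdots\otimes S^{m_l}Q_l^*\otimes\OO(k),\qquad
m_1+\ldots+m_l=m .
\end{equation}
The sections of \eqref{piece} over $Y'$ are the sections of its reflexive extension
to $Y$. That extension is semistable, of slope $k-\sum m_js(Q_j)$.

Divide the coordinates of $\NN^c$ into consecutive blocks of lengths
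$\operatorname{rk}Q_j$. The rank of \eqref{piece} is the number of $\alpha$ with
block sums $m_1,\ldots,m_l$, and its slope is $k-\langle a,\alpha\rangle$ for each
of them. If this slope is nonnegative then all $\alpha_i\leq k$, so the rank is at
most $(k+1)^c$. Now apply Lemma \ref{hzero} to each quotient and substitute in
\eqref{filter}.
\end{proof}

\section{Symmetric order ideals}\label{ideals}

From here through \S\ref{stability} we consider curves, so $c=n-1\geq2$. Intervals
denote sets of integers, and $\one=(1,\ldots,1)$.

\begin{definition}
A finite set $Z\subseteq\NN^c$ is an \textit{order ideal} if $\alpha\in Z$ and
$0\leq\beta\leq\alpha$ coordinatewise imply $\beta\in Z$. It is
\textit{symmetric} if it is invariant under cyclic permutation of the coordinates.
\end{definition}

The following lemma allows us to reach every large degree.

\begin{lemma}\label{size}
For fixed $c$ and every sufficiently large $r$, there is a symmetric order ideal
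with exactly $r$ elements contained in $[0,t)^c$, where $t\leq3r^{1/c}$.
\end{lemma}

\begin{proof}
For $0<s\leq b$ put
\begin{equation*}
P(s,b)=\{\alpha\in[0,b)^c:\min\nolimits_i\alpha_i<s\}.
\end{equation*}
This is a symmetric order ideal with $b^c-(b-s)^c$ elements. Suppose that
$B\subseteq[0,w)^c$ and $P$ are symmetric order ideals with
\begin{equation*}
P(s,s+w)\subseteq P\subseteq P(s,b).
\end{equation*}
Then the disjoint union
\begin{equation}\label{insert}
P\cup(s\one+B)
\end{equation}
is a symmetric order ideal. Indeed, a point below an element of $s\one+B$ lies in
$s\one+B$ if all its coordinates are at least $s$, and otherwise lies in
$P(s,s+w)$.

First take $s=1$ and $P=P(1,b)$, with $b$ large and $b\equiv1\pmod c$. Then
\eqref{insert} has $|B|+1$ elements modulo $c$. Starting from $\{0\}$, we obtain
nonempty symmetric order ideals whose sizes represent all residues modulo $c$. Each
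can be enlarged by exactly $c$ elements, by adding the next point on each
coordinate axis. So there are $m$ and $w$, depending only on $c$, and symmetric
order ideals
\begin{equation*}
B_j\subseteq[0,w)^c,\qquad|B_j|=m+j,\qquad0\leq j<c .
\end{equation*}

Now let $r$ be large, and choose the largest $s$ with $|P(s,s+w)|\leq r-m$. Then
$s\leq r^{1/c}$ and $s^c/r\to1$ as $r\to\infty$. Since $|P(s,2s+w)|$ is asymptotic
to $(2^c-1)s^c$, it exceeds $r$. Pass from $P(s,s+w)$ to $P(s,2s+w)$ by adding, at
each step, the cyclic orbit of a minimal missing element. All the intermediate sets
are symmetric order ideals, and each step adds at most $c$ elements. One of them,
say $P$, therefore has $r-m-j$ elements for some $0\leq j<c$. The set
$P\cup(s\one+B_j)$ has $r$ elements, and we may take $t=2s+w$.
\end{proof}

\section{A union of lines}\label{lines}

Fix a nonempty symmetric order ideal $Z\subseteq[0,t)^c$, with $r$ elements, and an
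integer
\begin{equation}\label{large}
a>3ct .
\end{equation}
Put
\begin{equation*}
T=[0,a)^c\setminus Z,\qquad d=|T|=a^c-r .
\end{equation*}
Two elements of $[0,a)^c$ are \textit{adjacent in direction} $i$ if they differ in
the $i$-th coordinate and in no other.

Choose linear forms $\ell_{i,j}$ on $\PP^n$, for $1\leq i\leq c$ and $0\leq j<a$,
any $n+1$ of which are independent. Define
\begin{equation*}
f_i^0=\prod_{j=0}^{a-1}\ell_{i,j},\qquad
L_\alpha=\{\ell_{1,\alpha_1}=\ldots=\ell_{c,\alpha_c}=0\}.
\end{equation*}
At most $c+1$ of the $\ell_{i,j}$ vanish at a given point, and those that do are
part of a local coordinate system. So the complete intersection of the $f_i^0$ is
the reduced nodal curve $\bigcup L_\alpha$. Two of its lines meet exactly when their
indices are adjacent. At a node in direction $i$ there are local coordinates $u$,
$v$, $x_h$ $(h\neq i)$ in which, up to units,
\begin{equation}\label{local}
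f_i^0=uv,\qquad f_h^0=x_h\quad(h\neq i).
\end{equation}

Let
\begin{equation*}
X_Z=\bigcup_{\beta\in Z}L_\beta,\qquad X_T=\bigcup_{\alpha\in T}L_\alpha .
\end{equation*}
Both are nodal, hence local complete intersections. Let $D_i$ be the set of points
of $X_T\cap X_Z$ which are nodes in direction $i$ of $X_T\cup X_Z$. These are
smooth points of $X_T$ and of $X_Z$. Each line of $X_T$ contains at most $t$ points
of $D_i$. Each line of $X_Z$ contains at least $a-t$ and fewer than $a$. Since $Z$
is symmetric, all the $D_i$ have the same size. Put
\begin{equation}\label{M}
M=\sum_i|D_i|\leq car,\qquad\mu=ad-\frac Mc .
\end{equation}

\begin{lemma}\label{split}
The normal bundle of $X_T$ is $N_1\oplus\ldots\oplus N_c$, where
$N_i=\OO_{X_T}(a)(-D_i)$. Each $N_i$ has total degree $\mu$, and its degree on each
line is between $a-t$ and $a$.
\end{lemma}

\begin{proof}
The $f_i^0$ give sections of $N_{X_T}^*(a)$ which form a frame away from $X_Z$. At
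a point of $D_i$ we may suppose, in the notation of \eqref{local}, that $X_T$ is
defined by $u$ and the $x_h$. Then $v$ is a parameter on $X_T$, and the sections are
$v\,du$ and the $dx_h$. So they induce an isomorphism
$\bigoplus\OO_{X_T}(D_i)\to N_{X_T}^*(a)$.
\end{proof}

\begin{lemma}\label{generated}
If $\II$ is the ideal sheaf of $X_Z$, then $\II(a-1)$ is globally generated.
\end{lemma}

\begin{proof}
For $\gamma\in[0,t]^c\setminus Z$ consider the form
\begin{equation*}
g_\gamma=\prod_{i=1}^c\prod_{j<\gamma_i}\ell_{i,j},
\end{equation*}
of degree at most $ct\leq a-1$. If $\beta\in Z$ then $\beta_i<\gamma_i$ for some
$i$, so $g_\gamma$ vanishes on $X_Z$.

Given a point $p$, let $\gamma_i$ be the least $j<t$ with $\ell_{i,j}(p)=0$, or $t$
if there is none. If $\gamma\in Z$ then $p\in L_\gamma\subseteq X_Z$. If not, then
$g_\gamma(p)\neq0$. So the common zero set of these forms is $X_Z$. Locally they
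are, up to units, squarefree monomials in a coordinate system. The ideal sheaf which
they generate is therefore radical, and equals $\II$.
\end{proof}

\begin{lemma}\label{rigid}
For every $I\subseteq\{1,\ldots,c\}$,
\begin{equation*}
h^0\Bigl(\OO_{X_T}\bigl(\textstyle\sum_{i\in I}D_i\bigr)\Bigr)=1 .
\end{equation*}
\end{lemma}

\begin{proof}
A section is a rational function $\varphi$ on $X_T$, regular at the nodes, with at
most $ct$ poles on each line, all of them simple. The lines $L_\alpha$ with
$\alpha\in[t,a)^c$ miss $X_Z$, because $c\geq2$, and their union is connected. After
subtracting a constant, we may assume that $\varphi$ vanishes on them.

We now use induction on the number of coordinates of $\alpha\in T$ which are less
than $t$. If this number is positive, then $L_\alpha$ meets, at distinct points,
$a-t$ lines of $X_T$ for which it is smaller. So $\varphi$ has at least $a-t>ct$
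zeros on $L_\alpha$, and vanishes there.
\end{proof}

\section{Smoothing by linkage}\label{smoothing}

We keep $X_Z$ fixed and move the forms $f_i^0$ in
\begin{equation*}
V=H^0(\II(a)).
\end{equation*}
Let $\pi:\widetilde P\to\PP^n$ be the blow-up of $X_Z$. Since $X_Z$ is a local
complete intersection, $\widetilde P$ is an integral Cohen--Macaulay variety. The
fiber over $p\in X_Z$ is the space $\PP^{c-1}$ of hyperplanes in
$\II\otimes\mathbb{C}(p)$, and $\widetilde P$ is smooth away from the fibers over
the nodes of $X_Z$. By Lemma \ref{generated}, the linear system $V$, with the
exceptional divisor removed, embeds $\widetilde P$. The embedding is linear on the
fibers of $\pi$.

For $f=(f_1,\ldots,f_c)\in V^c$, let $C_f\subseteq\widetilde P$ be the
corresponding linear section. It is nonempty, its components have dimension at least
one, and it meets each fiber of $\pi$ scheme-theoretically in a linear space. Call
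$f$ \textit{admissible} if $\dim C_f=1$ and each of these linear spaces is empty or
a point. This is an open condition, by semicontinuity of fiber dimension.

Over the admissible set the $C_f$ form a flat family, since they are cut out by $c$
equations in codimension $c$. The map $\pi$ embeds this family in $\PP^n$, because a
proper morphism whose nonempty geometric fibers are single reduced points is a
closed immersion. We identify $C_f$ with its image.

\begin{lemma}\label{family}
The point $f^0=(f_1^0,\ldots,f_c^0)$ is admissible, and $C_{f^0}=X_T$. For general
$f$, the curve $C_f$ is smooth and connected of degree $d$, and
$\deg N_{C_f}=c\mu$.
\end{lemma}

\begin{proof}
Away from $X_Z$ the scheme $C_{f^0}$ agrees with $X_T$. At a point of
$X_Z\setminus X_T$ the $f_i^0$ generate $\II$, so $C_{f^0}$ misses the fiber. At
$p\in X_Z\cap X_T$ they span a hyperplane in $\II(a)\otimes\mathbb{C}(p)$, by
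\eqref{local}, so $C_{f^0}$ meets the fiber in one point. Thus $f^0$ is admissible.
The curve $C_{f^0}$ is Cohen--Macaulay and generically reduced, so it equals $X_T$.

A general $C_f$ misses the fibers over the nodes of $X_Z$, as these have dimension
$c-1$. By Bertini's theorem it is smooth and irreducible. Finally, $X_T$ is a local
complete intersection and the family is flat. So for $f$ near $f^0$ the normal
bundles of the $C_f$ are the restrictions of one vector bundle on the family. The
degrees are therefore those of $X_T$, given by Lemma \ref{split}.
\end{proof}

\section{Relations among the differentials}\label{relations}

Let $f$ be admissible and $p\in C_f\cap X_Z$. The images of the $f_i$ span a
hyperplane in $\II(a)\otimes\mathbb{C}(p)$. So they satisfy a linear relation
$\lambda_p=(\lambda_{p,1},\ldots,\lambda_{p,c})\neq0$, unique up to scale. The form
$\sum\lambda_{p,i}f_i$ lies locally in $\mathfrak m_p\II\subseteq\mathfrak m_p^2$,
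so that
\begin{equation}\label{relation}
\sum_i\lambda_{p,i}\,df_i(p)=0 .
\end{equation}
For $\beta\in Z$ let $M_\beta$ be the number of points of $X_T\cap L_\beta$. Then
\begin{equation}\label{Mbeta}
M_\beta\geq c(a-t)>c,\qquad\sum_{\beta\in Z}M_\beta=M .
\end{equation}

\begin{lemma}\label{position}
For general $f$, the curve $C_f$ misses the nodes of $X_Z$ and meets each
$L_\beta$, $\beta\in Z$, in $M_\beta$ distinct points. The vectors $\lambda_p$
attached to any $c$ of these $M_\beta$ points are linearly independent.
\end{lemma}

\begin{proof}
We have already seen that $C_f$ misses the nodes. The scheme
$F_\beta=\pi^{-1}(L_\beta)$ is a $\PP^{c-1}$-bundle over a line, so it is an
irreducible variety of dimension $c$. Its linear section
\begin{equation*}
C_f\cap F_\beta\cong C_f\cap L_\beta
\end{equation*}
consists of $M_\beta$ reduced points when $f=f^0$. The same is therefore true for
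all $f$ near $f^0$.

For $f=f^0$ and $p\in D_i$, equation \eqref{local} shows that $\lambda_p$ is the
$i$-th coordinate vector. Each $D_i$ meets $L_\beta$. So for $f$ near $f^0$, some
$c$ points of $C_f\cap L_\beta$ have independent vectors $\lambda_p$.

By the uniform position theorem (\cite{ACGH}, Chapter III, \S1), the monodromy group
of a general zero-dimensional linear section of an irreducible complex projective
variety is the full symmetric group. Hence, over a dense open subset of $V^c$, the
pairs consisting of $f$ and an ordered $c$-tuple of distinct points of
$C_f\cap F_\beta$ form an irreducible finite cover. Dependence of the $c$ vectors
defines a proper closed subset of this cover, which cannot dominate $V^c$.
\end{proof}

\section{Connectivity of the dual graph}\label{graph}

The next lemma is proved by counting canonical paths, as in \cite{JS}.

\begin{lemma}\label{colors}
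Color the elements of $T$ in any way, choose a most frequent color, and let $\nu$ be
the number of elements not of that color. Then at least $\nu(a-ct)/2$ unordered
adjacent pairs in $T$ have different colors.
\end{lemma}

\begin{proof}
For $\alpha\in T$ and $\beta\in[t,a)^c$ consider the sequence
\begin{equation*}
\gamma^i=(\beta_1,\ldots,\beta_i,\alpha_{i+1},\ldots,\alpha_c),\qquad0\leq i\leq c .
\end{equation*}
It runs from $\alpha$ to $\beta$, and it stays in $T$ because $\beta_1\geq t$.
Consecutive terms are equal or adjacent. If $\gamma^{i-1}\neq\gamma^i$, then this
ordered pair determines $i$, $\beta_1,\ldots,\beta_i$ and
$\alpha_i,\ldots,\alpha_c$. So a given unordered adjacent pair occurs in at most
$2a^{c-1}$ of the sequences.

For each $\beta$, at least $\nu$ elements $\alpha$ differ from $\beta$ in color, and
each of the corresponding sequences changes color somewhere. The number of adjacent
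pairs with different colors is therefore at least
\begin{equation*}
\frac{\nu(a-t)^c}{2a^{c-1}}\geq\frac{\nu(a-ct)}{2}.\qedhere
\end{equation*}
\end{proof}

\section{Stability of the normal bundle}\label{stability}

\begin{lemma}\label{stable}
For general $f\in V^c$, the bundle $N_{C_f}$ is stable.
\end{lemma}

\begin{proof}
Restrict the family to a general line through $f^0$, and let $C$ be the geometric
generic fiber, defined over an algebraically closed field $K$. The conclusions of
Lemmas \ref{family} and \ref{position} hold for $C$. Stability is an open condition
(\cite{HL}, Proposition 2.3.1), so it is enough to prove that $N_C$ is stable.
Suppose instead that there is a subbundle $E\subseteq N_C$ with
\begin{equation}\label{destab}
0<j=\operatorname{rk}E<c,\qquad\deg E\geq j\mu .
\end{equation}

\smallskip
\textit{Step One: the limit of $\det E$.}
After a finite base change and localization, we have a family over a discrete
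valuation ring with special fiber $X_T$, such that $E$ is defined on the generic
fiber. Let $S$ be the minimal resolution of the total space. Its special fiber $S_0$
is a reduced nodal curve, obtained from $X_T$ by replacing some nodes by chains of
rational curves. Let $\mathcal N$ be the pullback to $S$ of the normal bundle of the
family.

Extend $\det E$ to a saturated rank-one subsheaf
\begin{equation*}
\LL\subseteq\bigwedge\nolimits^j\mathcal N .
\end{equation*}
It is reflexive, hence invertible on the regular surface $S$. As it is saturated,
the inclusion does not vanish identically on any component of $S_0$. By Lemma
\ref{split},
\begin{equation*}
\bigwedge\nolimits^j\mathcal N|_{S_0}=\bigoplus_{|I|=j}N_I,
\end{equation*}
where $N_I$ is the pullback of $\bigotimes_{i\in I}N_i$. Each $N_I$ has total degree
$j\mu$ and is trivial on the inserted chains. On any line $L_\alpha$, the degrees of
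two of the $N_I$ differ by at most $ct$.

Order the sets $I$ in any way. Color a component $\Gamma$ of $S_0$ by the first set
$I(\Gamma)$ for which $\LL\to N_{I(\Gamma)}$ is not identically zero on $\Gamma$.
This map is identically zero on each component of later color, so it vanishes at the
nodes where $\Gamma$ meets such components. If there are $b_\Gamma$ of these nodes,
then
\begin{equation*}
\deg\LL|_\Gamma\leq\deg N_{I(\Gamma)}|_\Gamma-b_\Gamma .
\end{equation*}
The sum $b=\sum b_\Gamma$ is the number of nodes of $S_0$ at which two colors meet.

Let $I_0$ be a most frequent color among the lines $L_\alpha$, $\alpha\in T$, and
let $\nu$ be the number of lines of other colors. Summing over the components gives
\begin{equation}\label{sum}
\deg E=\deg\LL|_{S_0}\leq j\mu+ct\nu-b .
\end{equation}
If two adjacent lines have different colors, then the color changes at their common
node, or at a node of the chain which replaces it. So Lemma \ref{colors} gives
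$b\geq\nu(a-ct)/2$. By \eqref{large} we have $(a-ct)/2>ct$. Hence \eqref{destab} and
\eqref{sum} force
\begin{equation*}
\nu=0,\qquad b=0,\qquad\deg E=j\mu .
\end{equation*}
So the map $\LL|_{S_0}\to N_{I_0}$ is nonzero on every component. Its source and
target have the same total degree, so it is an isomorphism.

\smallskip
\textit{Step Two: $E$ lies in a constant subspace.}
The restriction of $\LL^{-1}(ja)$ to $S_0$ is the pullback of
$\OO_{X_T}(\sum_{i\in I_0}D_i)$. By Lemma \ref{rigid} and semicontinuity,
\begin{equation}\label{onesection}
h^0\bigl(C,(\det E)^{-1}(ja)\bigr)\leq1 .
\end{equation}
The differentials of the $f_i$ define a map
\begin{equation*}
df:N_C\longrightarrow K^c\otimes\OO_C(a),
\end{equation*}
which is an isomorphism away from $X_Z$. The Pl\"ucker coordinates of the image of
$E$ are sections of $(\det E)^{-1}(ja)$, not all zero. By \eqref{onesection} they
are constant multiples of a single section. So there is a $j$-dimensional subspace
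$U\subseteq K^c$ such that $df$ restricts to an injection of sheaves
\begin{equation}\label{constant}
E\longrightarrow U\otimes\OO_C(a).
\end{equation}

\smallskip
\textit{Step Three: the degree of $E$.}
Regard $\lambda_p$ as a linear function on $K^c$. By \eqref{relation} it vanishes on
the image of $df$ at $p$. So \eqref{constant} drops rank at every $p\in C\cap X_Z$
for which $\lambda_p|_U\neq0$. The annihilator of $U$ has dimension $c-j$. By Lemma
\ref{position}, it contains $\lambda_p$ for at most $c-j$ points $p$ of each line
$L_\beta$. Using \eqref{Mbeta}, we obtain
\begin{equation*}
\deg E\leq jad-\sum_{\beta\in Z}\bigl(M_\beta-(c-j)\bigr)
<jad-\frac jc\sum_{\beta\in Z}M_\beta=j\mu .
\end{equation*}
This contradicts \eqref{destab}.
\end{proof}

\section{Completion of the proof}\label{end}

\subsection{The product of the slopes}

Divide the inequality of Lemma \ref{count} by $k^n$, where $n=c+e$, and let
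$k\to\infty$. The left side tends to $1/n!$. The sum on the right has $O(k^c)$
terms, and omitting $c\log(k+1)+e$ changes each of them by $O(k^{e-1}\log k)$. What
remains is a Riemann sum, so
\begin{equation*}
\frac1{n!}\leq\frac d{e!}\int_{x\geq0,\ \langle a,x\rangle\leq1}
(1-\langle a,x\rangle)^e\,dx=\frac{d}{n!\,a_1\cdots a_c}.
\end{equation*}
This proves part i) of Theorem \ref{main}.

\subsection{The upper bound on the genus}

If $N_C$ is semistable, then by \eqref{degN} all $n-1$ normal slopes equal
\begin{equation*}
\frac{(n+1)d+2g-2}{(n-1)d}.
\end{equation*}
By part i) this number is at most $d^{1/(n-1)}$, which is the inequality in part
ii). A smooth complete intersection of $n-1$ hypersurfaces of degree $a$ has
$d=a^{n-1}$ and the semistable normal bundle $\OO_C(a)^{\oplus(n-1)}$, so it gives
equality.

\subsection{Curves of every large degree}

Fix $n\geq3$ and put $c=n-1$. Given $d$, let
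\begin{equation*}
a=\lceil d^{1/c}\rceil+1,\qquad r=a^c-d .
\end{equation*}
Since $(a-2)^c<d\leq(a-1)^c$, we have
\begin{equation*}
a^{c-1}\leq r\leq2ca^{c-1}.
\end{equation*}
For large $d$, Lemma \ref{size} gives a symmetric order ideal $Z\subseteq[0,t)^c$
with $r$ elements and $t=O(a^{1-1/c})$. So \eqref{large} holds once $d$ is large
enough. By Lemmas \ref{family} and \ref{stable}, a general $C_f$ is then a smooth
connected curve of degree $d$ with stable normal bundle. By \eqref{degN} and
\eqref{M}, its genus satisfies
\begin{align*}
2g-2&=cad-M-(n+1)d\\
&\geq(n-1)\,d^{\frac n{n-1}}-2c^2a^c-(n+1)d .
\end{align*}
Finally $a^c/d\to1$ as $d\to\infty$, and $2c^2+n+1<2n^2$. This proves part iii).
\qed

\end{document}
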